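\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fie}{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Wr}{Wr}

\title{Algebraic solutions of Darboux chains:\\ the $P_{III}$ branch at every period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all algebraic solutions of the $P_{III}$ branch of the periodic Darboux chain, for every period $N$ and all values of the parameters. The closed chain has $N2^{N-1}$ formal solutions at infinity. We give an explicit necessary and sufficient condition for each of them to converge, and show that every convergent one is a rational function of $z^{1/N}$. The algebraic solutions form $\lfloor N/2\rfloor+1$ kinds of one-parameter families, together with sporadic solutions which occur precisely when $N\ge3$. The known Schur function solutions are of the first kind. All the tau-functions are obtained from Wronskians of Laguerre polynomials and the Toda equation.
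\end{abstract}

\section{Introduction}

The purpose of this paper is to find every algebraic solution of the higher order Painlev\'e III equations that arise from periodic sequences of Darboux transformations.

The description of the Painlev\'e equations by closed Darboux chains is due to Veselov and Shabat \cite{VS} and Adler \cite{A}. Willox and Hietarinta \cite{WH} derived these chains from a single Schr\"odinger problem, quadratic in the eigenvalue, and separated them into a $P_{IV-V}$, a $P_{III}$ and a $P_{VI}$ branch. The $P_{III}$ branch, which also appears in \cite{S,ASY}, is a deformation of the relativistic Toda lattice (cf.\ \cite{KK}). At period $N$ it gives a system of order $2N-2$. In \cite{WH} this branch was bilinearized and the case $N=2$ was reduced to $P_{III}$ and given a Lax pair, while the higher periods were left for later work. Tsuda \cite{T} then obtained the system for every $N$ as a similarity reduction of the modified KP hierarchy. This provided a Lax pair, an affine Weyl group symmetry, and rational solutions in terms of Schur functions.

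For $P_{III}$ itself the algebraic solutions are classified \cite{M,GLS}, and they are expressed through the Umemura polynomials \cite{KM}. In the $P_{IV-V}$ branch, G\'omez-Ullate, Grandati and Milson \cite{GGM} classified the rational solutions at odd periods, using the cyclic Maya diagrams of \cite{CGGM}. Laguerre Wronskian solutions at even periods were constructed in \cite{GGLM}. We know of no classification for the $P_{III}$ branch at any period $N\ge3$.

We shall give this classification for all $N$, with no genericity assumption. The Schur function solutions turn out to be only part of the answer. There is a further family for each splitting $N=p+q$ into two positive integers, and for every $N\ge3$ there are solutions at isolated points of the parameter space. To our knowledge both are new for $N\ge3$. The proof uses only a neighbourhood of infinity, and so it also shows that all other formal solutions there diverge.

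We borrow from \cite{CGGM,GGM} the idea of recording a Darboux chain by changes in a Maya diagram. Here the role of the diagram is played by the zeros of a Stokes multiplier of the Schr\"odinger equation, regarded as a function of the eigenvalue. The product of the two Stokes multipliers can have double zeros, and this is the source of the sporadic solutions.

Section 2 sets up the linear problem and its transformations. In Section 3 we close the chain, find its expansions at infinity and state the classification. Necessity is proved in Section 4. Sufficiency is proved in Section 5, where the tau-functions are also constructed. Section 6 describes the resulting parameter values and specializes to $N=2$ and $N=3$.

\section{The Darboux transformation}

\subsection{The chain equations and their linear problem}

Put $a_j=-2\nu_j$, where $\nu_j$ are the eigenvalues used in \cite{WH}. The chain equations of the $P_{III}$ branch are then
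\begin{equation}\label{chain}
\begin{aligned}
d_j'&=d_j(d_j-r_j-d_{j+1}+r_{j+1}+a_{j+1}-a_j),\\
r_j'&=d_{j-1}r_{j-1}-d_jr_j,
\end{aligned}
\end{equation}
where ${}'=d/dx$ and $d_j\not\equiv0$. In terms of
\begin{equation}\label{vw}
v_j=d_j-r_j-a_j,\qquad w_j=d_{j-1}r_{j-1},
\end{equation}
they read $d_j'/d_j=v_j-v_{j+1}$ and $r_j'=w_j-w_{j+1}$.

To a pair $V=(v,w)$, which we call a potential, we attach the system
\begin{equation}\label{lin}
Y'=UY,\qquad
U=\begin{pmatrix}0&w\\1&v-\lambda\end{pmatrix},\qquad
Y=\begin{pmatrix}\xi\\ \fie\end{pmatrix}.
\end{equation}
Its second component satisfies
\begin{equation}\label{scalar}
\fie''+(\lambda-v)\fie'-(w+v')\fie=0 .
\end{equation}
Removing the first derivative gives the Schr\"odinger problem of \cite{WH}, with eigenvalue $\lambda/2$. The ratio $\eta=\xi/\fie$ obeys
\begin{equation}\label{ric}
\eta'=w-\eta(\eta+v-\lambda).
\end{equation}

Let $r$ solve \eqref{ric} at $\lambda=-c$, and suppose that $d=r+v+c\not\equiv0$. Note that $d=\fie'/\fie$ for the corresponding solution. The \emph{Darboux step at $c$} is
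\begin{equation}\label{step}
\tilde v=v-\frac{d'}{d},\qquad \tilde w=dr,\qquad
W=\begin{pmatrix}1&-r\\-1/d&(\lambda+c+r)/d\end{pmatrix}.
\end{equation}
Multiplying out gives $W'=\tilde UW-WU$ and $\det W=(\lambda+c)/d$. Thus $\tilde Y=WY$ solves the new system, and
\begin{equation}\label{stepfie}
\tilde\fie=\fie-\fie'/d .
\end{equation}
Equations \eqref{chain} say exactly that $V_{j+1}$ is obtained from $V_j$ by a Darboux step at $a_j$, with $d=d_j$ and $r=r_j$. We denote its matrix by $W_j$.

We also need the \emph{Toda step}, defined when $u=w+v'\not\equiv0$ by
\begin{equation}\label{toda}
\tilde v=v-\frac{u'}{u},\qquad \tilde w=u,\qquad
\tilde Y=\begin{pmatrix}0&1\\1/u&(v-\lambda)/u\end{pmatrix}Y,
\end{equation}
so that $\tilde\fie=\fie'/u$. Its inverse is $v=\tilde v+\tilde w'/\tilde w$, $w=\tilde w-v'$. Both steps are standard transformations of the Zakharov--Shabat problem; see \cite{ASY}.

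\subsection{The transformations at infinity}\label{S:inf}

Fix integers $p\ge1$ and $q\ge0$ with $p+q=N$. Let $t$ be a nonzero constant multiple of $e^{x/N}$, and let $\F=\C((1/t))$. A potential with entries in $\F$ is \emph{of type $(p,q)$} if
\begin{equation}\label{type}
\begin{aligned}
Nv&=(p-q)t+1-A-B+O(1/t),\\
N^2w&=pq\,t^2+[\,p(B-1)-q(A-1)\,]\,t+O(1).
\end{aligned}
\end{equation}
Only the first term of each line is a restriction. The second terms define two constants $A,B$, which we call the \emph{exponents}.

Written for $(\xi/t,\fie)$ in the variable $t$, the system \eqref{lin} has a coefficient matrix with a finite limit at $t=\infty$. This limit is independent of $\lambda$ and has the distinct eigenvalues $p$ and $-q$. Hence there are unique formal solutions $Y^\pm$ with
\begin{equation}\label{formal}
\fie^+=e^{pt}t^{\kappa^+}(1+O(1/t)),\qquad
\fie^-=e^{-qt}t^{\kappa^-}(1+O(1/t)).
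\end{equation}
Their coefficients are polynomials in $\lambda$, since the usual recursion divides only by $N$ and by positive integers. The ratios $\eta^+=qt/N+O(1)$ and $\eta^-=-pt/N+O(1)$ are the only solutions of \eqref{ric} in $\F$ that begin in this way. The terms of order $t$ in \eqref{ric}, together with $\fie'/\fie=\eta+v-\lambda$, give
\begin{equation}\label{kappa}
\kappa^+=-p\lambda-A,\qquad \kappa^-=-q\lambda-B .
\end{equation}

For every $c\in\C$ we therefore have a \emph{$+$ step}, with $r=\eta^+|_{\lambda=-c}$. If $q>0$ we also have a \emph{$-$ step}, with $r=\eta^-|_{\lambda=-c}$. Up to $O(1/t)$,
\begin{equation}\label{dr}
\begin{array}{lll}
+:&Nd=pt+pc-A,\quad&Nr=qt+B-1-qc,\\[2pt]
-:&Nd=-qt+qc-B,\quad&Nr=-pt+A-1-pc .
\end{array}
\end{equation}
If $q>0$, the Toda step and its inverse are always defined as well. All these steps preserve the type.

Each step sends $Y^\pm$ to $R^\pm(\lambda)\tilde Y^\pm$ for some scalar multipliers $R^\pm$. For a $+$ step, for instance, \eqref{stepfie} multiplies $\fie^+$ by $(\lambda+c)/t+O(t^{-2})$ and $\fie^-$ by $N/p+O(1/t)$. The same computation in the other cases gives
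\begin{equation}\label{table}
\begin{array}{l|ccc}
\text{step}&R^+&R^-&\text{new exponents}\\\hline
+\text{ at }c&\lambda+c&N/p&(A+1,\,B)\\
-\text{ at }c&N/q&-(\lambda+c)&(A,\,B+1)\\
\text{Toda}&N/q&-N/p&(A+1,\,B+1).
\end{array}
\end{equation}

\section{Periodic closing in general}

We close the chain at period $N\ge2$, with a nonzero shift of the eigenvalues as in \cite{WH}. After a rescaling of all variables the closing conditions are
\begin{equation}\label{close}
d_{j+N}=d_j,\qquad r_{j+N}=r_j,\qquad a_{j+N}=a_j+1 .
\end{equation}
After a translation of $x$ the two first integrals become
\begin{equation}\label{int}
\prod_{j=1}^Nd_j=z:=e^x,\qquad \sum_{j=1}^Nr_j=\rho .
\end{equation}
The parameters are $\rho$ and $a_1,\dots,a_N$. A common shift of the $a_j$ does not change the equations. A solution is \emph{algebraic} if all $d_j,r_j$ are algebraic functions of $z$.

\subsection{Expansions at infinity}

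A \emph{pattern} is an $N$-periodic sequence $\sigma_j=\pm1$ with $p\ge1$ plus signs and $q=N-p$ minus signs in a period. Put
\[
(\delta_j,\gamma_j)=
\begin{cases}(p/N,\ q/N),&\sigma_j=+1,\\ (-q/N,\,-p/N),&\sigma_j=-1.\end{cases}
\]
Then $\delta_j\ne0$ and $\delta_j+\gamma_j=\sigma_j$.

\begin{lemma}\label{L:formal}
For each pattern and each root $t$ of $t^N\prod_{j=1}^N\delta_j=z$, there is exactly one formal Puiseux solution of \eqref{chain}, \eqref{close}, \eqref{int} at $z=\infty$ with
\begin{equation}\label{lead}
d_j=\delta_jt+o(t),\qquad r_j=\gamma_jt+o(t).
\end{equation}
Its entries lie in $\F$. There are no other formal Puiseux solutions.
\end{lemma}

\begin{proof}
Take a Puiseux solution, and let $z^e$ be the highest power occurring in the $d_j,r_j$. By \eqref{int}, $e\ge1/N$. Let $x_j,y_j$ be the coefficients of $z^e$ in $d_j,r_j$. Since $d/dx$ does not raise degrees, $x_j-y_j$ and $x_jy_j$ are independent of $j$, and $\sum y_j=0$.

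It follows that the unordered pair $\{x_j,-y_j\}$ is a fixed pair $\{k_+,k_-\}$. If $k_+=k_-$, then $\sum y_j=0$ makes all $x_j,y_j$ vanish, which is impossible. Define $\sigma_j$ by $x_j=k_{\sigma_j}$, choosing the labels so that $p\ge1$. The relation $pk_-+qk_+=0$ gives $(x_j,y_j)=(k_+-k_-)(\delta_j,\gamma_j)$. In particular no $x_j$ vanishes. So $e=1/N$ and \eqref{lead} holds.

Now write $d_j=t\hat d_j$ and $r_j=t\hat r_j$. The closed chain with its integrals is equivalent to
\begin{align*}
\hat d_j-\hat r_j-\hat d_{j+1}+\hat r_{j+1}
&=t^{-1}\bigl(1/N+\hat d_j'/\hat d_j+a_j-a_{j+1}\bigr),\\
\hat d_j\hat r_j-\hat d_{j+1}\hat r_{j+1}
&=t^{-1}\bigl(\hat r_{j+1}'+\hat r_{j+1}/N\bigr)
\end{align*}
for $1\le j<N$, together with $\sum\hat r_j=\rho/t$ and $\prod\hat d_j=\prod\delta_j$.

We check that the Jacobian of these $2N$ left-hand sides at $(\delta_j,\gamma_j)$ is invertible. A vector $(x_j,y_j)$ in its kernel has $x_j-y_j=k_1$ and $\gamma_jx_j+\delta_jy_j=k_2$ independent of $j$. Hence
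\[
x_j=\sigma_j(k_2+\delta_jk_1),\qquad y_j=\sigma_j(k_2-\gamma_jk_1).
\]
The remaining conditions are $\sum y_j=0$ and $\sum x_j/\delta_j=0$. For $q=0$ they read $k_2=k_1+k_2=0$. For $q>0$ they read
\[
(p-q)k_2-\frac{2pq}{N}k_1=0,\qquad 2Nk_2+(p-q)k_1=0,
\]
with determinant $N^2$. So the kernel is zero. The coefficients of $\hat d_j,\hat r_j$ are therefore determined one after another, without obstruction, and those of non-integer powers of $t$ vanish.
\end{proof}

Since $d_j+r_j\sim\sigma_jt$, the only repetitions are $(\sigma,t)\leftrightarrow(-\sigma,-t)$. We remove them, when counting, by requiring $\sigma_1=+1$. This leaves $N2^{N-1}$ formal solutions.

\subsection{The exponents of the closed chain}

For a formal solution with pattern $\sigma$, the potentials $V_j$ are of type $(p,q)$ and the $j$th step has sign $\sigma_j$. By \eqref{table},
\begin{equation}\label{ABj}
(A_{j+1},B_{j+1})=
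\begin{cases}(A_j+1,\,B_j),&\sigma_j=+1,\\ (A_j,\,B_j+1),&\sigma_j=-1.\end{cases}
\end{equation}
Let $\sum_\pm$ denote summation over those $j\in\{1,\dots,N\}$ with $\sigma_j=\pm1$. By \eqref{dr}, the vanishing of the $t^{N-1}$ term in $\prod d_j$ means
\begin{equation}\label{X}
X:=\sum\nolimits_+\Bigl(a_j-\frac{A_j}{p}\Bigr)=\sum\nolimits_-\Bigl(a_j-\frac{B_j}{q}\Bigr).
\end{equation}
The constant term of $\sum r_j=\rho$ gives
\[
N\rho=\sum\nolimits_+(B_j-1-qa_j)+\sum\nolimits_-(A_j-1-pa_j).
\]
If $q=0$, these relations say that $X=0$ and $B_1=\rho+1$. If $q>0$, we use the following consequences of \eqref{ABj} and \eqref{X}:
\begin{gather*}
\sum\nolimits_+B_j+\sum\nolimits_-A_j=pB_1+qA_1+pq,\\
\sum\nolimits_+a_j=X+A_1+\tfrac{p-1}2,\qquad
\sum\nolimits_-a_j=X+B_1+\tfrac{q-1}2 .
\end{gather*}
They yield $X=-\rho-\frac12$. Thus
\begin{equation}\label{AB}
\begin{array}{lll}
q>0:\quad&A_1=\sum_+a_j+\rho+1-\frac p2,\quad&B_1=\sum_-a_j+\rho+1-\frac q2,\\[4pt]
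q=0:&A_1=\sum_+a_j-\frac{N-1}2,&B_1=\rho+1 .
\end{array}
\end{equation}

\subsection{The classification}

With $A_1,B_1$ given by \eqref{AB}, define two arithmetic progressions
\begin{equation}\label{PQ}
P=\tfrac1p(A_1+\Z),\qquad Q=\tfrac1q(B_1+\Z),
\end{equation}
with the convention that $Q=\emptyset$ if $q=0$. For $c\in\C$, the \emph{word at $c$} is the list of the signs $\sigma_j$ for all $j\in\Z$ with $a_j=c$, in order of increasing $j$. It depends only on $c$ modulo $\Z$. It has one letter for each $j\in\{1,\dots,N\}$ with $a_j\equiv c \pmod\Z$.

We call the pattern \emph{admissible} if every word has the following form, for some $k\ge0$ depending on $c$:
\begin{equation}\label{words}
\begin{array}{ll}
c\notin P\cup Q:&\text{the empty word},\\
c\in P\setminus Q:&+(-+)^k,\\
c\in Q\setminus P:&-(+-)^k,\\
c\in P\cap Q:\quad&k\text{ blocks, each equal to }(+-)\text{ or }(-+).
\end{array}
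\end{equation}
For given parameters this is a finite test.

\begin{theorem}
Let $N\ge2$, and let $a_1,\dots,a_N,\rho$ be arbitrary complex numbers. For a formal solution of Lemma~\ref{L:formal} with pattern $\sigma$, the following are equivalent:
\begin{enumerate}
\item[(i)] the series $d_j,r_j$ all converge for large $|t|$;
\item[(ii)] they are algebraic functions of $z$;
\item[(iii)] they are rational functions of $t$;
\item[(iv)] $\sigma$ is admissible.
\end{enumerate}
Consequently every algebraic solution of \eqref{chain}, \eqref{close}, \eqref{int} is rational in $e^{x/N}$. The number of algebraic solutions, counted as functions of $x$, is $N$ times the number of admissible patterns with $\sigma_1=+1$.
\end{theorem}

The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. The last two assertions follow from the equivalence and Lemma~\ref{L:formal}, because an algebraic solution has a Puiseux expansion at infinity. It remains to prove (i)$\Rightarrow$(iv) and (iv)$\Rightarrow$(iii).

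For this we restate \eqref{words}. Let $\chi$ denote the indicator function of a set or of a point, and put
\begin{equation}\label{mj}
m_j(c)=\chi_P(c)-\sum_{i<j,\ a_i=c}\sigma_i .
\end{equation}
As $j$ increases, $m_j(c)$ performs a walk directed by the word at $c$. Inspection of the four cases shows that $\sigma$ is admissible if and only if, for every $c$,
\begin{equation}\label{walk}
0\le m_j(c)\le\chi_P(c)+\chi_Q(c)\ \text{ for all }j,\qquad
m_j(c)=\chi_Q(c)\ \text{ for }j\gg0 .
\end{equation}

\section{Stokes multipliers of the closed chain}

In this section we assume (i). Choose $t_0>0$ so that the $d_j,r_j$ are holomorphic, and the $d_j$ have no zeros, for $t_0<|t|<\infty$.

\subsection{The multipliers along the chain}

We use the classical existence theorem at an irregular singular point of rank one with distinct leading eigenvalues \cite[Ch.~7]{O}, with holomorphic dependence on parameters \cite{Si}. For \eqref{lin} it says the following. There are unique solutions asymptotic to the formal solutions $Y^+$ and $Y^-$ in the sectors
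\[
-\pi/2<\arg t<5\pi/2\qquad\text{and}\qquad -3\pi/2<\arg t<3\pi/2,
\]
respectively. They are linearly independent and entire in $\lambda$. In this section $Y^\pm$ denote these solutions.

Let $(MY)(t)=Y(te^{2\pi i})$ and $\omega^\pm=e^{2\pi i\kappa^\pm}$. Liouville's formula gives $\det M=\omega^+\omega^-$. Comparing asymptotics on the rays $\arg t=0$ and $\arg t=\pi$, we obtain
\begin{equation}\label{stokes}
MY^+=\omega^+Y^++s^+Y^-,\qquad M^{-1}Y^-=(\omega^-)^{-1}Y^-+s^-Y^+,
\end{equation}
with entire functions $s^\pm(\lambda)$.

Suppose that $Y=b^+Y^++b^-Y^-$ satisfies $MY=\mu Y$. Computing the determinants $\det(MY^+,MY)$ and $\det(M^{-1}Y,M^{-1}Y^-)$ in two ways gives
\begin{equation}\label{eig}
\mu\,s^+b^+=\omega^+(\mu-\omega^-)\,b^-,\qquad
\omega^+\omega^-s^-b^-=(\omega^+-\mu)\,b^+ .
\end{equation}

Now fix $c$, and let $\ord$ denote the order of vanishing at $\lambda=-c$. The functions $\omega^\pm$ do not depend on the level $j$, and
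\begin{equation}\label{ordomega}
\ord(1-\omega^+)=\chi_P(c),\qquad \ord(1-\omega^-)=\chi_Q(c)\quad(q>0).
\end{equation}
By uniqueness of the sectorial solutions, $W_jY_j^\pm=R_j^\pm Y_{j+1}^\pm$ with the multipliers \eqref{table}. The matrix $W_j$ is single-valued in $t$, so \eqref{stokes} gives $s_{j+1}^\pm=s_j^\pm R_j^\mp/R_j^\pm$. Therefore
\begin{equation}\label{ordstep}
\ord s_{j+1}^\pm=\ord s_j^\pm\mp\sigma_j\,\chi_{a_j}(c).
\end{equation}
Each Darboux step thus moves one zero from one Stokes multiplier to the other.

\subsection{The two ends of the chain}

To find the orders for large $|j|$ we construct eigenvectors of $M$ by continued fractions, as in the classical theory of minimal solutions of three-term recurrences \cite{G}. Fix a circle $\Gamma$ centred at $0$ in $|t|>t_0$, and put
\[
n(f)=\frac1{2\pi i}\oint_\Gamma d\log f .
\]

\begin{lemma}\label{L:ends}
For all sufficiently large $|j|$, the system at level $j$ has a solution $Y_j$, holomorphic in $|\lambda+c|<1$, whose component $\fie_j$ has no zeros on $\Gamma$ and which satisfies
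\[
\begin{array}{lll}
MY_j=Y_j,&n(\fie_j)=0&(j\gg0),\\[2pt]
MY_j=\omega^+\omega^-Y_j,\quad&n(\fie_j)=\kappa_j^++\kappa_j^-+1\quad&(j\ll0).
\end{array}
\]
\end{lemma}

\begin{proof}
We work on a compact annulus around $\Gamma$. There $d_j,r_j$ are bounded uniformly in $j$, whereas $\ell_j=\lambda+a_j=j/N+O(1)$.

Let $j\gg0$. On the ratio $\zeta=\fie/\xi$ the matrix $W_j^{-1}$ acts by
\[
f_j(\zeta)=\frac{1+d_j\zeta}{\ell_j+r_j+r_jd_j\zeta}.
\]
On $|\zeta|\le1$, both $f_j$ and $\partial_\zeta f_j$ are $O(1/j)$. Hence $\zeta_j=\lim_{k\to\infty}f_j\circ\dots\circ f_k(0)$ exists and is holomorphic in $(t,\lambda)$. It satisfies $\zeta_j=f_j(\zeta_{j+1})$ and $\ell_j\zeta_j=1+O(1/j)$.

Consider the defect in the Riccati equation for $\zeta$,
\[
E_j=\zeta_j'-1-(v_j-\lambda)\zeta_j+w_j\zeta_j^2 .
\]
By Cauchy's estimate and $v_j=O(j)$, it is bounded uniformly in $j$ on a smaller annulus. Since $W_j$ intertwines consecutive systems, $E_j=(\partial_\zeta f_j)(\zeta_{j+1})\,E_{j+1}$. Iterating this relation gives $E_j=0$. So $Y_j=\xi_j\,(1,\zeta_j)^{\mathsf T}$ with $\xi_j=\exp\int w_j\zeta_j\,dx$ is a solution, and $n(\xi_j)=O(1/j)$.

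Up to a factor independent of $t$ we have $\xi_{j+1}/\xi_j=1-r_j\zeta_j$, which has winding number $0$. Thus $n(\xi_j)$ is independent of $j$, and so it vanishes. As $n(\zeta_j)=0$, this proves the first line.

Let $j\ll0$. On $\eta=\xi/\fie$ the matrix $W_j$ acts by
\[
g_j(\eta)=\frac{d_j(\eta-r_j)}{\ell_j+r_j-\eta}.
\]
The same argument shows that $\eta_j=\lim_{k\to-\infty}g_{j-1}\circ\dots\circ g_k(0)$ is a holomorphic solution of \eqref{ric} on the annulus, with $\eta_j=O(1/|j|)$. For $\fie_j=\exp\int(\eta_j+v_j-\lambda)\,dx$, equations \eqref{type} and \eqref{kappa} give
\[
n(\fie_j)-(\kappa_j^++\kappa_j^-+1)=O(1/|j|).
\]
The ratio $\fie_{j+1}/\fie_j$ is proportional to $(\ell_j+r_j-\eta_j)/d_j$, which has winding number $-1$. The sum $\kappa_j^++\kappa_j^-$ also drops by $1$ at each step. So the left-hand side is independent of $j$, and it vanishes.
\end{proof}

Suppose that, for some $\lambda$, this $Y_j$ is proportional to $Y_j^+$. Then $s_j^+=0$ by \eqref{stokes}. So $e^{-pt}t^{-\kappa_j^+}\fie_j^+$ is single-valued and tends to $1$ in all directions. By the argument principle, $\kappa_j^+-n(\fie_j)$ is the number of its zeros outside $\Gamma$. The same reasoning applies to $Y_j^-$, and therefore
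\begin{equation}\label{zeros}
Y_j\ \text{proportional to}\ Y_j^\pm\quad\Longrightarrow\quad
\kappa_j^\pm-n(\fie_j)\in\Z_{\ge0}.
\end{equation}
The number on the right equals $\kappa_j^\pm$ for $j\gg0$, and $-\kappa_j^\mp-1$ for $j\ll0$.

\subsection{Admissibility}

First let $q>0$. By \eqref{kappa} and \eqref{ABj}, the numbers in \eqref{zeros} have negative real part for large $|j|$. So both coefficients $b^\pm$ of $Y_j$ are nonzero at $\lambda=-c$. We apply \eqref{eig} with $\mu=\omega^+\omega^-$ and with $\mu=1$, and use \eqref{ordomega}. This gives
\[
(\ord s_j^+,\ \ord s_j^-)=
\begin{cases}(\chi_P(c),\ \chi_Q(c)),&j\ll0,\\ (\chi_Q(c),\ \chi_P(c)),&j\gg0 .\end{cases}
\]
By \eqref{ordstep} and \eqref{mj} it follows that, for all $j$,
\[
\ord s_j^+=m_j(c),\qquad \ord s_j^-=\chi_P(c)+\chi_Q(c)-m_j(c).
\]
Both orders are non-negative, and the first equals $\chi_Q(c)$ for $j\gg0$. This is \eqref{walk}.

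Now let $q=0$, so that $\kappa^-=-\rho-1$. In this case one end of the chain suffices.
\begin{itemize}
\item If $\rho\notin\Z_{<0}$, then \eqref{zeros} gives $b^\pm\ne0$ for $j\gg0$, so $\ord s_j^-=\chi_P(c)$ there.
\item If $\rho\in\Z_{<0}$, then \eqref{zeros} gives $b^\pm\ne0$ for $j\ll0$, so $\ord s_j^+=\chi_P(c)$ there.
\end{itemize}
All signs are $+$, so in either case \eqref{ordstep} shows that the word at $c$ has at most $\chi_P(c)$ letters. Hence $a_1,\dots,a_N$ lie in $P$ and are distinct modulo $\Z$. They must then fill the $N$ classes of $P/\Z$, which is \eqref{words}. This proves (i)$\Rightarrow$(iv).

\section{The rational solutions}

We now assume (iv), and define $A_j,B_j,m_j$ by \eqref{AB}, \eqref{ABj} and \eqref{mj}. All steps in this section are the formal ones of Section~\ref{S:inf}.

\subsection{Seed potentials}

Let $A\in A_1+\Z$ and $B\in B_1+\Z$, with $B=B_1$ if $q=0$. The \emph{seed} $V^{A,B}$ is the potential obtained by omitting the $O$-terms in \eqref{type}. For a seed, \eqref{scalar} is the confluent hypergeometric equation
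\[
\bigl[\,t(\partial_t-p)(\partial_t+q)+(p\lambda+A)(\partial_t+q)+(q\lambda+B)(\partial_t-p)\bigr]\fie=0 .
\]
Put $P_A=\frac1p(A+\Z_{\ge0})$ and $Q_B=\frac1q(B+\Z_{\ge0})$, with $Q_B=\emptyset$ if $q=0$. At $\lambda=-c$ the following solutions are given by Laguerre polynomials:
\begin{equation}\label{lag}
\begin{aligned}
\fie^+&\propto e^{pt}\,L_{pc-A}^{(A+B-1-Nc)}(-Nt),&&c\in P_A,\\
\fie^-&\propto e^{-qt}\,L_{qc-B}^{(A+B-1-Nc)}(Nt),&&c\in Q_B .
\end{aligned}
\end{equation}

To every sequence of steps starting from a seed we attach a \emph{label} $(A,B,m)$. Here $A,B$ are the exponents of the final potential, and $m$ is an integer-valued function on $\C$. For the seed itself we take
\begin{equation}\label{mAB}
m^{A,B}=\chi_{P_A}+\chi_Q-\chi_{Q_B}.
\end{equation}
A $\pm$ step at $c$ replaces $m$ by $m\mp\chi_c$. A Toda step, or its inverse, leaves $m$ unchanged. By \eqref{table}, the decrease of $m(c)$ in any step is the order of $R^+/R^-$ at $\lambda=-c$.

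The $+$ step at $c=A/p$ has $d=pt/N$ and takes $V^{A,B}$ to $V^{A+1,B}$. The $-$ step at $c=B/q$ has $d=-qt/N$ and takes $V^{A,B}$ to $V^{A,B+1}$. The labels agree with this, because
\begin{equation}\label{seedstep}
m^{A+1,B}=m^{A,B}-\chi_{A/p},\qquad m^{A,B+1}=m^{A,B}+\chi_{B/q}.
\end{equation}
So all seeds are connected to one another, consistently with their labels, by matrices rational in $t$ and $\lambda$.

\subsection{The label determines the potential}

\begin{lemma}\label{L:unique}
Suppose that two sequences of steps starting from seeds have the same label. Then their final potentials $V,\tilde V$ coincide. Moreover, let $T$ be the matrix obtained by going back from $V$ to its seed, then to the other seed, and then forward to $\tilde V$. Then $T$ is scalar and depends only on $\lambda$.
\end{lemma}

\begin{proof}
We have $TY^\pm=R^\pm\tilde Y^\pm$ with $R^\pm\in\C(\lambda)$. Since the labels agree, $R^+/R^-$ has no zeros or poles. After dividing $T$ by $R^+$ we may therefore assume that both $R^\pm$ are nonzero constants.

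The exponents also agree. The matrix $T=(\tilde Y^+,\tilde Y^-)\diag(R^+,R^-)(Y^+,Y^-)^{-1}$ thus has the form
\begin{equation}\label{Tinf}
T=\begin{pmatrix}t&0\\0&1\end{pmatrix}\bigl(T_\infty+O(1/t)\bigr)\begin{pmatrix}t&0\\0&1\end{pmatrix}^{-1},
\end{equation}
where $T_\infty$ is independent of $\lambda$, and all coefficients of the series are polynomials in $\lambda$. On the other hand, \eqref{step} and \eqref{toda} show that $g(\lambda)T$ has entries in $\F[\lambda]$ for some nonzero $g\in\C[\lambda]$. So those polynomials have bounded degree, and $T=\sum_{i=0}^kT_i\lambda^i$ with $T_k\ne0$.

Now use $T'=\tilde UT-TU$. The terms in $\lambda^{k+1}$ show that $T_k=\diag(h_1,h_2)$. The diagonal terms in $\lambda^k$ give
\[
h_1'=0,\qquad h_2'=(\tilde v-v)h_2 .
\]
Since $\tilde v-v=O(1/t)$, each $h_i$ is either zero or of degree $0$ in $t$. If $k>0$, then \eqref{Tinf} gives $h_i=O(1/t)$, so $T_k=0$, a contradiction. Hence $k=0$. The $(2,1)$ entry of the equation now gives $h_1=h_2$. So $T$ is a constant scalar and $\tilde U=U$.
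\end{proof}

\subsection{Closing the chain}\label{S:closing}

We first construct, for each $j$, a rational potential with label $(A_j,B_j,m_j)$.

By \eqref{mj} and \eqref{walk}, the function $m_j$ is supported on $P\cup Q$. It equals $\chi_P$ for $\operatorname{Re}c\gg0$ and $\chi_Q$ for $\operatorname{Re}c\ll0$. The same is true of $m^{A,B}$. So $\Delta_j=m^{A_j,B_j}-m_j$ has finite support. By \eqref{seedstep},
\[
\Delta_{j+1}-\Delta_j=
\begin{cases}\chi_{a_j}-\chi_{A_j/p},&\sigma_j=+1,\\ \chi_{B_j/q}-\chi_{a_j},&\sigma_j=-1.\end{cases}
\]
In particular $\sum_c\Delta_j(c)$ is independent of $j$. We also have $\Delta_{N+1}(c)=\Delta_1(c-1)$. Therefore, by \eqref{X},
\begin{equation}\label{charge}
\sum_c\Delta_j(c)=\sum_cc\,\bigl(\Delta_{N+1}(c)-\Delta_1(c)\bigr)=X-X=0 .
\end{equation}

Fix $j$, and take the seed with $(A,B)=(A_j-np,\,B_j-nq)$. Choose the integer $n$ so large that $\chi_{P_A}=\chi_P$ and $\chi_{Q_B}=\chi_Q$ at all points where $m_j\ne\chi_Q$. At those points $m^{A,B}-m_j=\chi_P-m_j$. At all other points $m^{A,B}-m_j=\chi_{P_A}-\chi_{Q_B}$. Using \eqref{walk}, we find in both cases that
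\[
-\chi_{Q_B}\le m^{A,B}-m_j\le\chi_{P_A}.
\]
Hence there are disjoint finite sets $I\subset P_A$ and $J\subset Q_B$ with
\begin{equation}\label{IJ}
m^{A,B}-m_j=\chi_I-\chi_J .
\end{equation}
By \eqref{seedstep} and \eqref{charge}, $|I|-|J|=np-nq$. We may thus define
\begin{equation}\label{k}
k=np-|I|=nq-|J|,
\end{equation}
and $k=0$ when $q=0$.

Apply to the seed a $+$ step at each point of $I$ and a $-$ step at each point of $J$. Then apply $k$ Toda steps, or $-k$ inverse Toda steps if $k<0$. The resulting potential $V_j$ has label $(A_j,B_j,m_j)$.

All these steps are rational in $t$. Indeed, the points of $I\cup J$ are distinct, so the multipliers of earlier steps do not vanish at a later point. The eigenfunction used in each Darboux step is therefore a nonzero multiple of the image of one of the functions \eqref{lag}. By induction it is an exponential times a rational function. Toda steps preserve rationality.

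It remains to join the $V_j$ into a closed chain. The step of sign $\sigma_j$ at $a_j$, applied to $V_j$, produces the label $(A_{j+1},B_{j+1},m_{j+1})$. By Lemma~\ref{L:unique} its result is $V_{j+1}$. The same lemma shows that its matrix $W_j$ is, up to a factor depending on $\lambda$, a product of matrices rational in $t$. Its entries therefore define rational functions $d_j,r_j$, and these satisfy \eqref{chain}.

For periodicity, consider the substitution $\lambda\to\lambda+1$. It replaces $(v,w)$ by $(v-1,w)$, and in particular $V^{A,B}$ by $V^{A+p,B+q}$. It commutes with Toda steps. It turns a Darboux step at $c$ into one at $c+1$, with the same sign and the same $d,r$. So $(v_j-1,w_j)$ has the label
\[
(A_j+p,\ B_j+q,\ m_j(\,\cdot\,-1))=(A_{j+N},B_{j+N},m_{j+N}).
\]
By Lemma~\ref{L:unique} it equals $V_{j+N}$. Hence $d_{j+N}=d_j$ and $r_{j+N}=r_j$.

This rational solution has the leading terms \eqref{lead}, so $\prod d_j=z$. Applying \eqref{AB} to it and comparing the values of $B_1$, we get $\sum r_j=\rho$. By Lemma~\ref{L:formal} it is the given formal solution. This proves (iv)$\Rightarrow$(iii) and completes the proof of the Theorem.

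\subsection{Tau-functions and bilinear form}

The construction can be written out by Crum's method \cite{C}. Let $(v_*,w_*)$ be the seed used for $V_j$, and let $f_1,\dots,f_l$ be the functions \eqref{lag} attached to $I$ and $J$. Put
\[
\tau_*=\exp\bigl(-\tfrac14pq\,t^2-[\,p(B-1)-q(A-1)\,]\,t\bigr),\qquad
g=t^{A+B-1}e^{(q-p)t}.
\]
Then $w_*=-(\log\tau_*)''$ and $v_*=-(\log g)'$. With Wronskians taken in $x$, define
\begin{equation}\label{tau}
\tau^{(0)}=\tau_*\,g^{\,l}\Wr(f_1,\dots,f_l),\qquad
\tau^{(1)}=\tau_*\,g^{\,l+1}\Wr(f_1',\dots,f_l').
\end{equation}
If $q>0$, continue this sequence in both directions by the Toda equation
\begin{equation}\label{todaeq}
D_x^2\,\tau^{(i)}\cdot\tau^{(i)}+2\,\tau^{(i+1)}\tau^{(i-1)}=0,
\end{equation}
where $D_x$ is the Hirota derivative. Finally set $\tau_j^+=\tau^{(k)}$ and $\tau_j=\tau^{(k+1)}$, with $k$ as in \eqref{k}. We claim that
\begin{equation}\label{vwtau}
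v_j=\bigl(\log(\tau_j^+/\tau_j)\bigr)',\qquad w_j=-(\log\tau_j^+)'' .
\end{equation}

To see this, note that the first $i$ maps \eqref{stepfie} compose to a differential operator of order $i$ which annihilates $f_1,\dots,f_i$ and fixes $1$. This operator is
\[
\fie\mapsto(-1)^i\,\Wr(f_1,\dots,f_i,\fie)\big/\Wr(f_1',\dots,f_i').
\]
Its leading coefficient shows that the product of the $d$'s of these steps is $\Wr(f_1',\dots,f_i')/\Wr(f_1,\dots,f_i)$. Each step changes $v$ by $-d'/d$. It changes $w$ by $-r'=v'-(\log\fie)''$, where $\fie$ is the eigenfunction used. Summing these changes gives \eqref{vwtau} for the pair $\tau^{(0)},\tau^{(1)}$, before the Toda steps. By \eqref{toda} and \eqref{todaeq}, each Toda step then raises the upper index by one.

Every algebraic solution is thus given by
\begin{equation}\label{sol}
d_j=C_j\,\frac{\tau_j^+\tau_{j+1}}{\tau_{j+1}^+\tau_j},\qquad
r_j=d_j-a_j-\Bigl(\log\frac{\tau_j^+}{\tau_j}\Bigr)',
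\end{equation}
where the constant $C_j$ is fixed by $d_j\sim\delta_jt$.

Since $r_j'=w_j-w_{j+1}$, the difference $d_j-(\log(\tau_{j+1}^+/\tau_j))'$ is constant. We remove it by multiplying the successive pairs $(\tau_j^+,\tau_j)$ by powers of $t$. We then have
\begin{equation}\label{bil}
D_x\,\tau_{j+1}^+\cdot\tau_j=C_j\,\tau_j^+\tau_{j+1},\qquad
D_x^2\,\tau_{j+1}^+\cdot\tau_j=C_j\,(D_x+2a_j)\,\tau_j^+\cdot\tau_{j+1}.
\end{equation}
The first equation is \eqref{sol}. In the second, both sides equal $d_j(v_{j+1}-r_j+a_j)\,\tau_{j+1}^+\tau_j$. These are the bilinear chain equations of \cite[Sec.~6.2]{WH}, in the gauge without exponential factors.

\section{Families and sporadic solutions}

\subsection{The parameter values}

Let us say that $k$ numbers form a \emph{$k$-gon} if, modulo $\Z$ and in some order, they equal $c,\ c+\frac1k,\dots,c+\frac{k-1}k$ for some $c\in\C$.

\begin{corollary}
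Modulo a common shift of the $a_j$, the parameters for which the closed chain has an algebraic solution are the following:
\begin{enumerate}
\item[(a)] $a_1,\dots,a_N$ form an $N$-gon, and $\rho$ is arbitrary;
\item[(b)] $\rho\in\frac12+\Z$, and $a_1,\dots,a_N$ split into an $(N-q)$-gon and a $q$-gon, for some $1\le q\le N/2$;
\item[(c)] further isolated points, finite in number modulo integer shifts of $a_1,\dots,a_N,\rho$.
\end{enumerate}
Points of kind (c) exist if and only if $N\ge3$.
\end{corollary}

\begin{proof}
A $k$-gon containing $c$ has sum congruent to $kc+\frac{k-1}2$ modulo $\Z$. For $q=0$, admissibility means that the $a_j$ fill $P/\Z$. By \eqref{AB} this is (a).

Let $q>0$. Suppose that the $a_j$ with plus signs form a $p$-gon and the others form a $q$-gon. By \eqref{AB}, they fill $P/\Z$ and $Q/\Z$ exactly when $\rho\in\frac12+\Z$, and then $\sigma$ is admissible. Conversely, let $\sigma$ be admissible with $P\cap Q=\emptyset$. Each of the $N$ classes of $(P\cup Q)/\Z$ needs at least one letter, so each has exactly one. This gives (b).

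If $\sigma$ is admissible and $P\cap Q\ne\emptyset$, shift the $a_j$ so that $0\in P\cap Q$. Then $A_1\in\Z$ and $a_j\in\frac1{pq}\Z$, so $\rho\in\frac1{2pq}\Z$ by \eqref{AB}. These are finitely many points modulo integer shifts. The set described by (a) and (b) is closed, so the points outside it are isolated. For $N=2$ we get $a_j\in\Z$ and $\rho\in\frac12+\Z$, which is already in (b).

For $N\ge3$ take $p=N-1$, let $\sigma_2$ be the only minus sign, and put
\[
(a_1,\dots,a_N)=\Bigl(\frac1p,\frac1p,\frac1p,\frac2p,\dots,\frac{p-1}p\Bigr),\qquad
\rho=\frac12-\frac1p .
\]
Then $A_1=B_1=1$, so $P=\frac1p\Z$ and $Q=\Z$. The word at $0$ is empty, the word at $1/p$ is $+-+$, and the words at the other classes of $P$ are $+$. So $\sigma$ is admissible, while neither (a) nor (b) holds.
\end{proof}

The Schur function solutions of \cite{T}, in which $\rho$ is the free parameter, belong to (a). In (b) the free parameter is the relative position of the two polygons. The simplest solutions of this kind consist of seeds only. For any pattern with $q>0$ and any $A_1,B_1$, define $A_j,B_j$ by \eqref{ABj} and put
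\[
\begin{array}{llll}
\sigma_j=+1:\ &a_j=A_j/p,\ &Nd_j=pt,\ &Nr_j=qt+B_j-1-qa_j,\\[2pt]
\sigma_j=-1:&a_j=B_j/q,&Nd_j=-qt,\ &Nr_j=-pt+A_j-1-pa_j .
\end{array}
\]
This is a solution with $\rho=-\frac12$.

\subsection{Closing the chain at $N=2$}

For $N=2$, put $s=2e^{x/2}$ and $y=d_1e^{-x/2}$. Then, as in \cite{WH},
\[
\frac{d^2y}{ds^2}=\frac1y\Bigl(\frac{dy}{ds}\Bigr)^2-\frac1s\frac{dy}{ds}
+\frac{\alpha y^2+\beta}{s}+y^3-\frac1y,
\]
with $\alpha+\beta=4(a_2-a_1)-2$ and $\alpha-\beta=4\rho+2$. Case (a) is $\alpha+\beta\in4\Z$, and case (b) is $\alpha-\beta\in4\Z$. Each contributes two solutions, so there are four when both conditions hold. This is the known classification for $P_{III}$ \cite{M,GLS}.

\subsection{Closing the chain at $N=3$}

For $N=3$ the system has order four. Up to an overall sign, a non-constant pattern has $p=2$ and $q=1$. If $P\cap Q\ne\emptyset$, there is a single class in $P\setminus Q$, and its word is $+$ or $+-+$. The first possibility belongs to (b). In the second, all $a_j$ are congruent modulo $\Z$, the order of the three letters fixes the pattern, and \eqref{AB} reduces the remaining conditions to $\rho\in\Z$. The complete list is therefore:
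\begin{itemize}
\item three solutions if $a_1,a_2,a_3$ form a $3$-gon;
\item three solutions for each pair $1\le i<k\le3$ with $a_i-a_k\in\frac12+\Z$, provided $\rho\in\frac12+\Z$;
\item three sporadic solutions if $\rho$ and all differences $a_i-a_k$ are integers.
\end{itemize}
For example, at $a_1=a_2=a_3=\rho=0$ the sporadic solutions are
\begin{align*}
3d_1&=2t,&3d_2&=-t-\tfrac12,&3d_3&=\frac{2t^2}{t+\frac12},\\
3r_1&=t-\tfrac12,&3r_2&=-2t,&3r_3&=t+\tfrac12,
\end{align*}
with $t^3=-27z/4$. They can be checked by substitution in \eqref{chain}, using $t'=t/3$ and $a_4=1$.

\section{Conclusions}

We have classified the algebraic solutions of the $P_{III}$ branch at every period. Each formal solution at infinity is specified by a pattern of signs and a choice of an $N$th root. It is a rational function of $z^{1/N}$ if its words have the form \eqref{words}, and it diverges otherwise. This also gives the exact number of algebraic solutions for any parameters.

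All these solutions are given by the tau-function formulae \eqref{tau}, \eqref{todaeq} and \eqref{sol}. Besides the Schur function family, they comprise a family for each splitting $N=p+q$ and, from $N=3$ onwards, sporadic solutions at isolated parameter values.

Our argument depends on the irregular singularity of the Schr\"odinger equation at $t=\infty$, so it does not apply as it stands to the $P_{VI}$ branch. We have also not classified the transcendental special function solutions of the $P_{III}$ branch.

\end{document}
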